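\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pb}{\overline{p}}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Growth of general branching trees: births, types and immigration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Colour each leaf of a tree black with probability $\mu/\lambda$ and keep the subtree spanned by the black leaves. We determine all families $(T_\lambda)_{\lambda>0}$ of Crump-Mode-Jagers trees with finitely many types for which this operation takes $T_\lambda$ to $T_\mu$ in distribution. Duquesne and Winkel solved this problem for Markovian trees with one type, and Cao and Winkel for Bellman-Harris trees with immigration. Here births may occur at any ages, with any dependence, and we assume nothing about moments, criticality or irreducibility. The answer is a L\'evy-Khintchine representation in which every type is either continuous or discrete; the second case does not occur for Bellman-Harris trees. The same distributions are exactly the possible limits of sparsely sampled trees. We deduce closed formulas for lifetimes that depend on the number of children, for immigration whose size depends on the waiting time, and for splitting trees.

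\emph{AMS subject classifications: 60J80, 60G51, 60G55.}
\end{abstract}

\section{Introduction}

The classical models of branching in continuous time differ in what one individual may do during its life, see \cite{Jag}. In all of them, distinct individuals behave independently. We consider the following genealogical trees:
\begin{itemize}
\item ${\rm GW}(q,\kappa)$-trees (Bellman-Harris), where an individual has a lifetime $\zeta\sim\kappa$ and is then replaced by an independent number $\nu\sim q$ of children, with $q(0)>0=q(1)$;
\item ${\rm Sev}(F)$-trees (Sevastyanov), defined in the same way, but with any joint distribution of $(\nu,\zeta)$, given by $F(s,\theta)=\bE(s^\nu e^{-\theta\zeta})$;
\item ${\rm SevI}(F,G)$-forests, where groups of $Y\ge1$ immigrants, each starting a ${\rm Sev}(F)$-tree, arrive after waiting times $\tau$, and the pairs $(Y,\tau)$ are independent with $G(s,\theta)=\bE(s^Ye^{-\theta\tau})$;
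\item ${\rm CMJ}(Q)$-trees (Crump-Mode-Jagers) with a finite set $I$ of types. A \emph{life} is a finite or infinite word
$$w=[t_0]j_1[t_1]\cdots j_n[t_n]\qquad\mbox{or}\qquad w=[t_0]j_1[t_1]j_2\cdots,$$
where $[t]$ is a waiting time $t\in[0,\infty)$ and a \emph{letter} $j\in I$ is the birth of a child of type $j$. We put $[t][t']=[t+t']$ and omit $[0]$. Individuals of type $i$ have lives with distribution $Q^i$, and the \emph{life distribution} $Q=(Q^i)_{i\in I}$ is arbitrary.
\end{itemize}
In the first three models, \emph{$p$-reduction} means colouring the leaves independently, red with probability $p$ and black with probability $\pb=1-p$, keeping the subtree spanned by the root and the black leaves, and merging only children with their parents \cite{DW1,CW}. In a CMJ tree the leaves are the ends, or \emph{tips}, of the lives, and the operation reads as follows:
\begin{itemize}
\item colour the tip of each individual black with probability $\pb$, independently;
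\item \emph{retain} the individuals that have a black tip or a descendant with a black tip, and delete all others, together with their births;
\item if a retained individual has a red tip and a last retained child, remove the birth of this child and everything after it from the life, and append the life of the child instead.
\end{itemize}
The tip of an infinite life is only formal. Its colour does not matter, because infinitely many children are retained. Joining each individual of a ${\rm Sev}(F)$-tree to its last child gives a CMJ tree with the same leaves, and the two reductions then agree.

Reduction preserves each of the four models, given that something is retained. A family of distributions indexed by $\lambda>0$ is \emph{consistent} if $(1-\mu/\lambda)$-reduction takes the member $\lambda$ to the member $\mu$, for all $\mu<\lambda$. Extending the exponential case \cite[Theorem 4.2]{DW1}, Cao and Winkel proved the following.

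\begin{theo}[Theorem 2 of \cite{CW}]\label{thmCW}
A pair $(q,\kappa)$ belongs to a consistent family if and only if $\sum_kq(k)s^k=s+\psi(1-s)$ for a function
\begin{equation}\label{LK}
\psi(r)=br+ar^2+\int_{(0,\infty)}\big(e^{-rx}-1+r(1\wedge x)\big)\pi(dx)
\end{equation}
with $b\in\bR$, $a\ge0$ and $\int(1\wedge x^2)\pi(dx)<\infty$, and, for every $\alpha\in(1/\psi'(\infty),1)$, $\kappa$ is the distribution of a sum of an independent ${\rm Geo}(\alpha)$ number of i.i.d.\ variables.
\end{theo}

They also treated forests in which $Y$ and $\tau$ are independent. Our main result solves the problem for all ${\rm CMJ}(Q)$-trees. We first describe the objects that take the place of $\psi$.

Let $\sim$ be an equivalence relation on $I$. It will identify types that have the same life distribution, and may be read as equality at first. Vectors and data indexed by $i$ are taken to be constant on classes. Each class is declared \emph{continuous} ($\varepsilon_i=0$) or \emph{discrete} ($\varepsilon_i=1$), and
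$$\cO=\{r=(r_i)_{i\in I}\colon r_i>0,\ \varepsilon_ir_i\le1\}.$$
Removing the final waiting time, if any, from a life $w$ leaves its \emph{schedule} $w^\circ$. A schedule is empty, ends in a letter, or is infinite. The role of the truncation function is played by
$$\alpha_i(\emptyset)=0,\qquad\alpha_i([t]k)=1\wedge t\quad\mbox{if }k\sim i,\qquad\alpha_i(v)=1\quad\mbox{for all other schedules }v.$$

A \emph{profile} is a measure $\omega$ on $[0,\infty)^2\times I$, whose coordinates $(z,t,j)$ we call rank, age and type, with the following properties. It is finite on sets of bounded rank. No two points of its support have $z<z'$ and $t>t'$. On discrete types it is a sum of unit masses of distinct ranks, and on continuous types it gives no mass to any single rank. For $r\in\cO$, keep each discrete atom of type $j$ with probability $r_j$, and on each continuous type $j$ take a Poisson process of intensity $r_j\omega$. Listed by rank, these points are the ages and types of the births in a random schedule. We denote its distribution by $P_r^\omega$, and the probability that it is non-empty by $h_r(\omega)$. Let $y_i(\omega)$ be the total mass of the types $k\sim i$.

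Finally, let $S_r$ be the kernel on finite words that keeps each discrete letter $j$ with probability $r_j$ and multiplies the mass by $r_j$ for each continuous letter $j$. For a measure $M$ we write $Mf=\int f\,dM$, $|M|=M1$, and $M^\circ$ for the image under $w\mapsto w^\circ$.

\begin{defi}\label{mech}
A \emph{mechanism} specifies $\sim$, $\varepsilon$, and for each $i$ numbers $b_i\in\bR$ and $d_i\ge0$, a $\sigma$-finite measure $\Pi_i$ on non-zero profiles, a finite measure $L_i$ and a $\sigma$-finite measure $\Gamma_i$. The last two are carried by the following words, where $t\ge0$, $j$ is continuous and $k\sim k'\sim i$:
$$\begin{array}{l|c|c}
&L_i&\Gamma_i\\\hline
i\mbox{ continuous}&[t]&[t]j,\quad kk'\\
i\mbox{ discrete}&k[t]&jk,\quad k[t]j
\end{array}$$
We require that $b_i\ge\Pi_i(y_i=0)$ if $i$ is discrete, and that
$$N_{i,r}=(\Gamma_iS_r)^\circ+\int P_r^\omega\,\Pi_i(d\omega)\qquad\mbox{satisfies}\qquad N_{i,r}\alpha_i<\infty$$
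for one, equivalently all, $r\in\cO$. With $a_i$ the $\Gamma_i$-mass of the words $kk'$, and $\gamma_{ij}$ that of the words containing $j$, we put
\begin{equation}\label{psi}
\psi_i(r)=b_ir_i+a_ir_i^2-(1-\varepsilon_ir_i)\sum_{j\not\sim i,\ \varepsilon_j=0}\gamma_{ij}r_j+\int\big(r_i(1\wedge y_i(\omega))-h_r(\omega)\big)\Pi_i(d\omega).
\end{equation}
\end{defi}

Triplets $(d,L,N)$, one for each class, drive the following \emph{writing procedure}, which runs on an auxiliary clock. While its state is the class of $i$, and with the triplet of that class,
\begin{itemize}
\item waiting time is appended to the word at speed $d$;
\item a schedule $v$ occurs at rate $N(dv)$. If $v=wj$, append $w$ and move to state $j$. If $v$ is infinite, append it and stop. Schedules with $\alpha_i(v)=0$ are ignored;
\item a life $w$ occurs at rate $L(dw)$. Append it and stop.
\end{itemize}
A \emph{trap} is a non-empty union $J$ of classes in each of which $L=0$ and $N$ is carried by $\emptyset$ and the schedules $[t]j$ with $j\in J$. Without traps the procedure writes a life almost surely. Let $Q^i(\lambda,r)$ be the distribution of this life when the initial state is $i$ and the triplets are
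\begin{equation}\label{triplets}
(r_jd_j,\ \lambda L_jS_r,\ N_{j,r}),\qquad j\in I.
\end{equation}
The existence of traps does not depend on $\lambda>0$ and $r\in\cO$.

\begin{theo}\label{main}
For a life distribution $Q$, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] There is a consistent family $(Q_\lambda)_{\lambda>0}$ with $Q_1=Q$.
\item[\rm(ii)] There are $p_n\to1$ and life distributions $Q^{(n)}$ whose $p_n$-reductions converge weakly to $Q$.
\item[\rm(iii)] $Q=Q(1,r)$ for a mechanism without traps and a vector $r\in\cO$ that solves, for $\lambda=1$,
\begin{equation}\label{bal}
\psi_i(r)=\lambda|L_i|(1-\varepsilon_ir_i),\qquad i\in I.
\end{equation}
\end{enumerate}
In this case {\rm(\ref{bal})} has a unique solution $r(\lambda)\in\cO$ for each $\lambda>0$. The family in {\rm(i)} is unique and is given by $Q_\lambda=Q(\lambda,r(\lambda))$. For any $\beta_i\ge0$, bushes $B_\lambda$ with independent ${\rm Poi}(\beta_ir_i(\lambda))$ numbers of ${\rm CMJ}(Q_\lambda)$-trees of root type $i$ can be coupled so that $(B_\mu,B_\lambda)\overset{\rm(d)}{=}(B_\lambda^{(1-\mu/\lambda)\text{\rm-rdc}},B_\lambda)$ for all $\mu<\lambda$.
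\end{theo}

Discrete types are needed even if $I=\{1\}$. For example, attach twigs of length one at rate $\lambda$ along the branches of a birth-and-death tree, and keep the subtree that they span. This is sampling through time as in \cite{Sta}. Here $L_1=\delta_{1[1]}$, and $r(\lambda)\le1$ is the probability that there is a twig. Such families have no counterpart in Theorem \ref{thmCW}.

When births occur only at death, the answer is a closed formula. It removes both independence assumptions from the characterisations in \cite{CW}.

\begin{theo}\label{sev}
For a transform $F$ as above, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] There is a consistent family of ${\rm Sev}(F_\lambda)$-trees with $F_1=F$.
\item[\rm(ii)] $F$ is the case $\lambda=r=1$ of
\begin{equation}\label{Flam}
F_\lambda(s,\theta)=s+\frac{\Psi(r(1-s),\theta)-\Psi(r,\theta)+\lambda\widehat L(\theta)}{r\,\partial_r\Psi(r,\theta)},\qquad\mbox{where }\Psi(r,0)=\lambda.
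\end{equation}
Here $\widehat L$ is the Laplace transform of a distribution $L$ on $[0,\infty)$, $\Psi(1,0)=1$, and
$$\Psi(r,\theta)=br+ar^2+r\phi(\theta)+\int_{(0,\infty)\times[0,\infty)}\big(e^{-\theta t}(e^{-rx}-1)+r(1\wedge x)\big)\Pi(dx,dt),$$
with $b\in\bR$, $a\ge0$, $\phi$ the Laplace exponent of a subordinator, and $\int(1\wedge x)(1\wedge(x+t))\,d\Pi<\infty$.
\end{enumerate}
For such $F$, a pair $(F,G)$ is the member $\lambda=1$ of a consistent family of forests if and only if $G$ is the case $r=1$ of
\begin{equation}\label{Glam}
G_\lambda(s,\theta)=1-\frac{\Phi(r(1-s),\theta)}{\Phi(r,\theta)},\qquad\Phi(r,\theta)=d'r+d\theta+\int_{[0,\infty)^2}(1-e^{-rx-\theta t})\Lambda(dx,dt),
\end{equation}
with $d,d'\ge0$, $\int(1\wedge(x+t))\,d\Lambda<\infty$ and $\Phi(1,0)>0$. The families are unique and are given by {\rm(\ref{Flam})} and {\rm(\ref{Glam})}, with the same $r=r(\lambda)$.
\end{theo}

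The families of Theorem \ref{thmCW} arise when $\widehat L=1$ and $\Pi$ is carried by $\{t=0\}$, or when $a=0$, $\phi=0$ and $\Pi=\pi\otimes L$. Another explicit case is that of \emph{splitting trees}, the CMJ trees with one type in which births form a homogeneous Poisson process during an independent finite lifetime $\zeta$. We choose the unit of time so that the birth rate is one.

\begin{coro}\label{split}
A splitting tree with birth rate one belongs to a consistent family of CMJ trees if and only if the Laplace transform of $\zeta$ is the case $\lambda=r=1$ of
\begin{equation}\label{WH}
\bE(e^{-\theta\zeta_\lambda})=\frac{\lambda(r-\theta)}{r(\lambda-\psi(\theta))},\qquad\mbox{where }\psi(r)=\lambda,
\end{equation}
for some $\psi$ of the form {\rm(\ref{LK})} with $\psi(1)=1$. Every member of the family is then a splitting tree, with birth rate $r$ and lifetime $\zeta_\lambda$.
\end{coro}

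Formula (\ref{WH}) is a Wiener-Hopf factor: $\zeta_\lambda$ is distributed as the supremum of a spectrally positive L\'evy process with exponent $\psi$ up to an independent ${\rm Exp}(\lambda)$ time \cite[Chapter VII]{Ber}. For the coding of splitting trees by such processes see \cite{Lam,LU}.

Later work on consistent growth has generalised the reduction, to hereditary properties \cite{DW2}, dynamical pruning \cite{KXZ} and mass erasure \cite{DW3}, for Galton-Watson trees with exponential edge lengths. Scaling limits of particular classes of CMJ forests are obtained in \cite{SS}. Our results generalise the trees instead. The compactness argument below builds on the fact that sparse thinnings of point processes are asymptotically Cox \cite{Mec,Kal}. Formula (\ref{Glam}) is a version, for groups, of Kingman's description of Cox renewal processes \cite{Kin}. Profiles are close to the limit objects for randomly erased words in \cite{CE,Ger}. Functions like (\ref{psi}) are known as the branching mechanisms of processes with both discrete and continuous coordinates \cite{CL,FH}.

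We do not treat infinite $I$. If $X$ is any Markov chain on $I$ and $V\sim{\rm Exp}(\lambda)$ is independent of it, the lives $[V]X_V[1]$ form a consistent family that determines the transition function of $X$. For countable $I$, a classification would thus include all transition functions, and these cannot in general be described by rates.

Section \ref{sec2} computes the effect of reduction and derives a linear equation for life distributions that reduction preserves. Section \ref{sec3} proves Theorem \ref{main} and Corollary \ref{split}. Section \ref{sec4} proves Theorem \ref{sev}.

\section{Preliminaries}\label{sec2}

\subsection{Lives and thinning}

Let $\bW$ be the set of lives and $\bV\subset\bW$ the set of schedules. Lives converge to a finite life $w$ if they eventually have the letters of $w$ and their waiting times converge. They converge to an infinite life if, for each $k$, the types and ages of the first $k$ births converge. Then $\bW$ is Polish and $w\mapsto w^\circ$ is continuous. Functions on $\bV$ are extended to $\bW$ through this map.

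Let $A_k(w)$ be the age at the $k$th birth, or at death if there are fewer than $k$ births. The $A_k$ are continuous, and the sets $\{A_k\le c_k\mbox{ for all }k\}$ are compact. So a bounded family of measures is tight if and only if each $A_k$ is tight under it.

For $u\in(0,1]^I$, let $\Theta_u$ be the Markov kernel that keeps each letter $j$ independently with probability $u_j$, and keeps all waiting times. Thinning can only increase $A_k$, and it leaves infinite lives infinite. Let $h_u(w)$ be the probability that some letter survives.

For a life distribution $Q$ and bounded measurable $f$ on $\bW$, define $C_Qf$ on $\bV$ by
$$C_Qf(\emptyset)=0,\qquad C_Qf(wj)=\int f(ww')\,Q^j(dw'),\qquad C_Qf(v)=f(v)\quad\mbox{for infinite }v.$$
If $f$ is also continuous, then $\Theta_uf(w)$ and $C_Qf(w)$ are jointly continuous in $(u,w)$ and $(Q,w)$, respectively.

\subsection{Coloured trees and the reduction formula}

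\begin{lemm}\label{red}
Let $u_i$ be the probability that a root of type $i$ is retained in the $p$-reduction of a ${\rm CMJ}(Q)$-tree. Then $u_i\ge\pb$, and given retention the reduced tree is a ${\rm CMJ}(\wt Q)$-tree. Among vectors in $(0,1]^I$ and life distributions, $(u,\wt Q)$ is the only solution of
\begin{equation}\label{R}
u_i\,\wt Q^if=Q^i\Theta_u\big(\pb f+p\,C_{\wt Q}f\big),\qquad i\in I,\ f\mbox{ bounded measurable}.
\end{equation}
\end{lemm}

\begin{proof}
Given the life of the root, its children are retained independently with probabilities $u_j$. Given also which are retained, their subtrees are independent coloured trees conditioned on retention. Thus the retained individuals form a branching tree in which a thinned life has distribution $\pb\,Q^i\Theta_u/u_i$ on the event of a black tip. On the event of a red tip it has distribution $p\,Q^i\Theta_u/u_i$ restricted to lives with a letter.

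The reduced life of the root follows last children until it meets a black tip or an infinite life. This takes finitely many steps, since each tip is black with conditional probability at least $\pb$. The subtrees branching off this chain are conditionally independent, which gives the branching property. Decomposing at the first step gives (\ref{R}).

For uniqueness, $f=1$ gives $1-u_i=p\,Q^i(1-h_u)$. Iterating over the generations of the tree $T^i$ with root type $i$ yields
\begin{equation}\label{u}
1-u_i=\bE\big(p^{\#T^i}\big),\qquad\mbox{where }p^\infty=0.
\end{equation}
Given $u$, (\ref{R}) is a fixed point equation for $\wt Q$. It is a contraction in total variation, with constant at most $\max_i(1-\pb/u_i)<1$.
\end{proof}

Reduction is transitive: reducing with black probabilities $\pb_1$ and then $\pb_2$ amounts to reducing once with respect to the tips that are black both times. In a consistent family, the retention probability from level $\lambda$ to level $\mu$ is therefore $\varrho_i(\mu)/\varrho_i(\lambda)$ for a non-decreasing function $\varrho_i$ with $\varrho_i(1)=1$.

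\begin{lemm}\label{uniq}
The functions $\varrho_i$ are analytic on $(0,\infty)$. A consistent family is determined by $Q_1$. If $Q_1^i=Q_1^j$, then $\varrho_i=\varrho_j$ and $Q^i_\lambda=Q^j_\lambda$ for all $\lambda$.
\end{lemm}

\begin{proof}
By (\ref{u}), $\varrho_i(\mu)=\varrho_i(\lambda)\big(1-\bE((1-\mu/\lambda)^{\#T^i_\lambda})\big)$ for $\mu<\lambda$. Hence $\varrho_i$ is analytic, and is determined by the distribution of $\#T^i_1$. Levels below $1$ are determined by (\ref{R}).

To go upwards, let $\mu<\lambda<2\mu$, so that $p=1-\mu/\lambda<\pb$. Then $\pb+pC_{Q_\mu}$ is invertible on bounded measurable functions. So (\ref{R}) determines $Q^i_\lambda\Theta_u$ from $u_iQ^i_\mu$, by a rule that does not depend on $i$. It remains to show that $\Theta_u$ is injective.

Let $f$ be bounded and depend only on the life up to its $k$th birth, or on the whole life if there are fewer births. Summing over the positions of the first $l\le k$ surviving letters expresses $\Theta_zf(w)$ as a series of monomials in the $z_j$ and $1-z_j$. For complex $z$ with $\max_j|1-z_j|\le c<1$, its terms have absolute sum at most $\|f\|_\infty\sum_{l\le k}(2/(1-c))^l$, for every $w$. Hence $z\mapsto Q_\lambda^i\Theta_zf$ is holomorphic on the polydisc $\max_j|1-z_j|<1$. It is known for real $0<z\le u$, and therefore at $z=(1,\ldots,1)$.
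\end{proof}

\subsection{A linear equation that is preserved by reduction}

Let $\cD$ be the space of bounded continuous $f$ on $\bW$ for which there is a bounded continuous $\partial f$ with $f([t]w)=f(w)+\int_0^t\partial f([s]w)\,ds$. It determines finite measures, as it contains $w\mapsto c^{-1}\int_0^cg([t]w)\,dt$ for bounded continuous $g$. The operators $\Theta_u$ and $C_Q$ preserve $\cD$ and commute with $\partial$.

Fix $\sim$, and let $Q$ be constant on classes. A \emph{triplet} for $i$ consists of $d\ge0$, a finite measure $L$ on $\bW$ and a measure $N$ on $\bV$ with $N\alpha_i<\infty$. Consider the equation
\begin{equation}\label{E}
d\,Q^i\partial f+Lf+NC_Qf=0\qquad\mbox{for all $f\in\cD$ with }Q^if=0.
\end{equation}
For such $f$, the ratio $C_Qf/\alpha_i$ extends to a bounded continuous function on $\bV$, with value $Q^i\partial f$ at the one-letter words $k\sim i$. In particular, (\ref{E}) does not involve the restriction of $N$ to $\{\alpha_i=0\}$.

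\begin{lemm}\label{write}
For triplets without traps, the writing procedure produces a life almost surely. Its distributions form the only life distribution that is constant on classes and satisfies {\rm(\ref{E})} for every $i$.
\end{lemm}

\begin{proof}
In state $i$, the speed $d$ and the schedules $[t]k$, $k\sim i$, append waiting time according to a subordinator $\sigma$. Let $N'$ be the restriction of $N$ to the other non-empty schedules. Then $c=|L|+|N'|$ is finite, and it is positive because the class of $i$ is not a trap. A \emph{step} appends $[\sigma(V)]$, with $V\sim{\rm Exp}(c)$, and then acts according to $(L+N')/c$. The states from which no sequence of steps can stop or write a letter would form a trap. As $I$ is finite, the procedure almost surely stops or writes infinitely many letters.

Let $\cA$ be the generator of $g\mapsto\bE g([\sigma(t)]\,\cdot\,)$, and put $Uf=\bE f([\sigma(V)]\,\cdot\,)$. Then $U\cD\subset\cD$ and $(c-\cA)U=U(c-\cA)=c$ on $\cD$. Applied to $g-Q^ig$, equation (\ref{E}) reads $Q^i(c-\cA)g=Lg+N'C_Qg$ for $g\in\cD$. It is therefore equivalent to
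$$c\,Q^if=LUf+N'C_QUf\qquad\mbox{for all bounded measurable }f.$$
This is the first-step equation of the procedure. Conversely, iteration shows that any solution is the distribution of the word obtained by running $m$ steps and then, if the procedure has not stopped and is in state $j$, appending an independent $Q^j$-life. As $m\to\infty$, these words converge to the written life.
\end{proof}

\begin{lemm}\label{trans}
Suppose that $Q$ satisfies {\rm(\ref{E})} for $i$ with the triplet $(d,L,N)$, and let $(u,\wt Q)$ be as in Lemma \ref{red}. Then $u$ and $\wt Q$ are constant on classes, $\wt Q$ satisfies {\rm(\ref{E})} for $i$ with the triplet
$$\big(u_id,\ \pb L\Theta_u,\ ((N+pL)\Theta_u)^\circ\big),$$
and
\begin{equation}\label{B}
L(\pb+ph_u-u_i)+N(h_u-u_i\one_{\{v\ne\emptyset\}})=0.
\end{equation}
\end{lemm}

\begin{proof}
The first claim follows from (\ref{R}). Put $Rf=\Theta_u(\pb f+pC_{\wt Q}f)$, so that $Q^jRf=u_j\wt Q^jf$. The key identity is
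\begin{equation}\label{key}
C_QRf=\Theta_uC_{\wt Q}f.
\end{equation}
Both sides vanish at $\emptyset$ and equal $\Theta_uf$ on infinite schedules. For a schedule $wj$, let $\widehat w$ be the thinning of $w$, and $\widehat w'$ the thinning of an independent $Q^j$-life. Then
$$C_{\wt Q}f(\widehat w\widehat w')=C_{\wt Q}\big(f(\widehat w\,\cdot\,)\big)(\widehat w')+\one_{\{\widehat w'\text{ has no letter}\}}C_{\wt Q}f(\widehat w).$$
Apply (\ref{R}) to $f(\widehat w\,\cdot\,)$ and use $pQ^j(1-h_u)=1-u_j$. This gives
$$C_QRf(wj)=\bE\Big(u_j\wt Q^jf(\widehat w\,\cdot\,)+(1-u_j)C_{\wt Q}f(\widehat w)\Big)=\Theta_uC_{\wt Q}f(wj),$$
which proves (\ref{key}).

If $f\in\cD$ and $\wt Q^if=0$, then $Rf\in\cD$, $Q^iRf=0$ and $Q^i\partial Rf=u_i\wt Q^i\partial f$. Inserting $Rf$ in (\ref{E}) and using (\ref{key}) gives the equation for $\wt Q$. Inserting $R1-u_i=\pb+ph_u-u_i$ gives (\ref{B}).
\end{proof}

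\section{Growth of ${\rm CMJ}(Q_\lambda)$-bushes: births and types}\label{sec3}

\subsection{Proof of Theorem \ref{main}: from mechanisms to consistent families}\label{suff}

\paragraph{Thinning a mechanism.} Let $r\in\cO$, let $u\in(0,1]^I$ be constant on classes, and put $c=\min_ju_j$. Clearly $(P_r^\omega\Theta_u)^\circ=P^\omega_{ur}$. Deleting a continuous letter from a word in the support of $\Gamma_i$ leaves a word with $\alpha_i=0$. Hence
\begin{equation}\label{thin}
(N_{i,r}\Theta_u)^\circ=N_{i,ur}\quad\mbox{on }\{\alpha_i>0\},\qquad L_iS_r\Theta_u=L_iS_{ur}.
\end{equation}
Considering the first two letters of a word shows that $c^2\alpha_i\le\Theta_u\alpha_i\le\alpha_i$. The same bounds hold for the indicator of the schedules that have at least two letters or a letter outside a given set $J$. So neither the integrability condition nor the traps depend on $r$.

The probability of sampling a letter $k\sim i$ from $\omega$ is $1-e^{-r_iy_i}$ or $1-(1-r_i)^{y_i}$. It differs from $h_r(\omega)$ by at most $P^\omega_r\alpha_i$. It differs from $r_i(1\wedge y_i)$ by at most a constant times the probability of sampling two or more such letters, locally uniformly in $r$. By dominated convergence, $\psi_i$ is finite and continuous on $\cO$.

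We claim that
\begin{equation}\label{I}
u_i\psi_i(r)-\psi_i(ur)=N_{i,r}(h_u-u_i\one_{\{v\ne\emptyset\}}).
\end{equation}
Terms linear in $r_i$ cancel on the left. A profile $\omega$ contributes $h_{ur}(\omega)-u_ih_r(\omega)$ to both sides. For continuous $i$, a word $[t]j$ contributes $r_j(u_j-u_i)$, and a word $kk'$ contributes $r_i^2u_i(1-u_i)$. For discrete $i$, a word $jk$ or $k[t]j$ contributes $r_j(u_j-u_i+r_iu_i(1-u_j))$. This proves (\ref{I}), which has two consequences.
\begin{enumerate}
\item[(a)] For $c\in(0,1)$ we have $\psi_i(cr)\le c\psi_i(r)$. Equality requires that $N_{i,r}$-almost every schedule has at most one letter.
\item[(b)] If $u_i=1$, then $\psi_i(r)\le\psi_i(ur)$. Equality requires that $h_u=1$ on $N_{i,r}$-almost every non-empty schedule.
\end{enumerate}

\paragraph{Uniqueness in (\ref{bal}).} Assume (iii). Let $r$ and $r'$ be solutions for the same $\lambda$. Suppose that $c=\min_ir_i'/r_i<1$, and let $J$ be the set where the minimum is attained. For $i\in J$, (b) and (a) give
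$$\lambda|L_i|(1-\varepsilon_icr_i)=\psi_i(r')\le\psi_i(cr)\le c\psi_i(r)=\lambda|L_i|(c-\varepsilon_icr_i).$$
So $L_i=0$ and equality holds throughout. The equality cases make $J$ a trap, a contradiction. Hence $r'\ge r$, and $r'=r$ by symmetry.

\paragraph{Existence for $\lambda>1$.} Let $r$ be the solution for $\lambda=1$. On the compact box $\{x\in\cO\colon r\le x\le\lambda r\}$, put $\Delta_i(x)=\psi_i(x)-\lambda|L_i|(1-\varepsilon_ix_i)$.
\begin{itemize}
\item If $x_i=r_i$, then $\psi_i(x)\le\psi_i(r)$ by (b), so $\Delta_i(x)\le0$.
\item If $x_i=\lambda r_i$, then $\psi_i(x)\ge\lambda\psi_i(x/\lambda)\ge\lambda\psi_i(r)$ by (a) and (b), so $\Delta_i(x)\ge0$.
\item If $i$ is discrete and $x_i=1$, then $h_x=1$ on $\{y_i\ge1\}$, so $\Delta_i(x)\ge b_i-\Pi_i(y_i=0)\ge0$.
\end{itemize}
The Poincar\'e-Miranda theorem, with one coordinate for each class, gives a common zero $r(\lambda)$.

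\paragraph{Consistency.} Let $r$ solve (\ref{bal}) for some $\lambda$, let $\mu<\lambda$, and reduce $Q(\lambda,r)$ with $\pb=\mu/\lambda$ to obtain $(u,\wt Q)$. The measure $L_iS_{ur}$ is carried by $\{\alpha_i=0\}$. So Lemmas \ref{write} and \ref{trans} and (\ref{thin}) show that $\wt Q=Q(\mu,ur)$. By (\ref{B}) and (\ref{I}),
$$\psi_i(ur)-u_i\psi_i(r)=\lambda|L_i|(\pb+p\varepsilon_iu_ir_i-u_i)=\mu|L_i|(1-\varepsilon_iu_ir_i)-u_i\lambda|L_i|(1-\varepsilon_ir_i).$$
Thus $ur$ solves (\ref{bal}) for $\mu$. This gives existence at levels below $1$, and shows that $ur(\lambda)=r(\mu)$ in general. So the family $Q(\lambda,r(\lambda))$ is consistent, which proves (i). It is unique by Lemma \ref{uniq}. Since $u_i=r_i(\mu)/r_i(\lambda)$, the statement about bushes follows from Poisson thinning, transitivity and Kolmogorov's extension theorem.

\subsection{Limits of thinned words}

For the converse we must extract a mechanism from the high levels of a family. In this section we fix $\sim$, $\varepsilon$, a type $i$, and $r\in\cO$ with $r_j=1$ for continuous $j$. Let $u(n)\in(0,1]^I$ be constant on classes, with $u_j(n)\to\varepsilon_jr_j$. We write $\Theta_n$, $h_n$ and $\alpha$ for $\Theta_{u(n)}$, $h_{u(n)}$ and $\alpha_i$, and $\alpha\cdot M$ for the measure with density $\alpha$ with respect to $M$.

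\begin{prop}\label{comp}
Let $K_n$ and $M_n$ be finite measures on $\bW$ and $\bV$, and put $\wt K_n=K_n\Theta_n$ and $\wt M_n=(M_n\Theta_n)^\circ$. Suppose that $\wt K_n$ and $\alpha\cdot\wt M_n$ are tight, and that
\begin{equation}\label{hyp}
|K_n|+\wt M_n\alpha=1,\qquad(n-1)K_n^\circ\le M_n,\qquad M_n(u_i(n)-h_n)=(1-u_i(n))|K_n|.
\end{equation}
Then there are data $(b_i,d_i,\Pi_i,L_i,\Gamma_i)$ as in Definition \ref{mech}, with $\psi_i(r)=|L_i|(1-\varepsilon_ir_i)$, such that along a subsequence
$$\wt K_n\to L_iS_r\qquad\mbox{and}\qquad\alpha\cdot\wt M_n\to\alpha\cdot N_{i,r}+r_i\eta\qquad\mbox{weakly}.$$
Here $\eta$ is a measure of mass $d_i$ on the one-letter words $k\sim i$.
\end{prop}

\begin{proof}
We pass to subsequences without further mention.

\emph{Step 1: words as measures.} Let $\bM$ be the set of measures $\omega$ on $[0,\infty)\times[0,\infty]\times I$ with $\omega(z\le c)\le c$ for all $c$. It is compact and metrisable in the vague topology. Let $v$ be a schedule with births at ages $t_m$ and of types $j_m$. Give the $m$th birth the weight $e_m=u_{j_m}(n)$ if $j_m$ is continuous, and $e_m=1$ otherwise. Put
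$$\omega_n(v)=\sum_me_m\,\delta_{(e_1+\cdots+e_m,\,t_m,\,j_m)}\in\bM.$$

Suppose that $\omega_n(v_n)\to\omega$. The monotonicity of age in rank passes to the limit. Discrete atoms keep unit mass and stay at least one unit of rank apart. The rank marginal of the continuous part of $\omega$ is dominated by Lebesgue measure. So $\omega$ is a profile, except that it may charge the age $\infty$. Also,
$$\omega_n(v_n)(z\le c)\ge\min\{c-1,|\omega_n(v_n)|\}.$$
If $\omega$ is finite, it follows that the ranks stay bounded, so the convergence is weak.

By the Poisson limit theorem for null arrays, the points that survive $\Theta_n$ converge vaguely in distribution to the points sampled from $\omega$. The latter have distinct ranks, and there are infinitely many of them if $\omega$ is infinite. Hence
\begin{equation}\label{poi}
\omega_n(v_n)\to\omega\qquad\Longrightarrow\qquad(\delta_{v_n}\Theta_n)^\circ\to P^\omega_r,
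\end{equation}
weakly on the space of schedules with ages in $[0,\infty]$.

The possible limits with $P_r^\omega\alpha=0$ form a finite set $\bM_0$. It consists of the zero measure and, if $i$ is discrete, the measures $\delta_{(1,0,k)}$, $k\sim i$.

\emph{Step 2: the measure $\Pi_i$.} The images $\overline\Pi_n$ of $(\Theta_n\alpha)\cdot M_n$ under $\omega_n$ have mass at most one. They converge to a measure $\overline\Pi$ carried by limits as in Step 1. Choose $\delta_n\downarrow0$ so slowly that the restrictions of $\overline\Pi_n$ to $\{{\rm dist}(\cdot,\bM_0)>\delta_n\}$ converge to the restriction of $\overline\Pi$ to $\bM\setminus\bM_0$. Split $M_n=M_n^++M_n^0$ according to whether ${\rm dist}(\omega_n(v),\bM_0)>\delta_n$ or not. On $\bM\setminus\bM_0$ define
$$\Pi_i(d\omega)=\overline\Pi(d\omega)/P_r^\omega\alpha.$$
For bounded continuous $\varphi$, apply (\ref{poi}) and the extended continuous mapping theorem to the bounded ratios $\Theta_n(\alpha\varphi)/\Theta_n\alpha$. This yields
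\begin{equation}\label{big}
\alpha\cdot(M_n^+\Theta_n)^\circ\to\alpha\cdot\int P_r^\omega\,\Pi_i(d\omega).
\end{equation}
By the assumed tightness, this convergence takes place in $\bV$. In particular, $\Pi_i$-almost every $\omega$ has only finite ages, and is a profile.

\emph{Step 3: a bound for discrete $i$.} Let $Z$ be the set of schedules without a letter $k\sim i$. On $Z$ we have $h_n=\Theta_n\alpha$. If there is exactly one such letter, then $h_n\le u_i(n)+\Theta_n\alpha$. If there are more, then $\Theta_n\alpha\ge u_i(n)^2$. Since $u_i(n)\to r_i>0$, there is a constant $c_0$ with
\begin{equation}\label{hb}
h_n-u_i(n)\one_{Z^c}\le c_0\,\Theta_n\alpha.
\end{equation}
With (\ref{hyp}) this gives
$$u_i(n)M_n(Z)=M_n(u_i(n)-h_n)+M_n(h_n-u_i(n)\one_{Z^c})\le1+c_0.$$
So $M_n(Z)$ is bounded, and $K_n^\circ(Z)\to0$.

\emph{Step 4: the measure $\Gamma_i$ and the speed $d_i$.} By Step 1 there are $x_n\to0$ with the following property, for large $n$. In $M_n^0$-almost every schedule, the continuous letters have total weight at most $x_n$, and there is at most one discrete letter, which is then equivalent to $i$ and has age at most $x_n$.

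If $i$ is continuous, put $M_n^1=M_n^0$. If $i$ is discrete, let $M_n^1$ be the restriction of $M_n^0$ to $Z^c$. By Step 3, the discarded part is negligible:
\begin{equation}\label{negl}
(M_n^0-M_n^1)h_n\le x_nM_n(Z)\to0.
\end{equation}

Write $\Theta_n=\Theta_n^{\rm c}\Theta_n^{\rm d}$, thinning first the continuous and then the discrete letters. Put $\Gamma^{(n)}=(M_n^1\Theta_n^{\rm c})^\circ$. A word is left unchanged by $\Theta_n^{\rm d}$ with probability bounded away from zero, as it has at most one discrete letter. So $\alpha\cdot\Gamma^{(n)}$ is at most a constant times $\alpha\cdot\wt M_n$, and
$$\alpha\cdot\Gamma^{(n)}\to\alpha\cdot\Gamma_i+\eta,$$
with $\Gamma_i$ carried by $\{\alpha>0\}$ and $\eta$ by the words $k\sim i$. Put $d_i=|\eta|$.

To identify the support of $\Gamma_i$, write $v\setminus m$ for $v$ without its $m$th letter. Let $g(v)=1$ if $v$ has at least three letters. Otherwise let $g(v)=1\wedge\sum_m\alpha(v\setminus m)$, where the sum is over continuous letters. Then $g$ is continuous and $g=\alpha g$. On words with at most one discrete letter we always have $g(v)\le\sum_m\alpha(v\setminus m)$. Let $\widehat v$ be the $\Theta_n^{\rm c}$-thinning of a word $v$ as above, with the letters numbered as in $v$. Then
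$$\bE g(\widehat v)\le\sum_m\bE\big(\alpha(\widehat v\setminus m);\,m\mbox{ kept}\big)=\sum_m\frac{e_m}{1-e_m}\bE\big(\alpha(\widehat v);\,m\mbox{ deleted}\big)\le\frac{x_n}{1-x_n}\bE\alpha(\widehat v).$$
Therefore $\Gamma_ig=0$. That is, $\Gamma_i$-almost every word has at most two letters, and deleting any continuous letter from it gives $\alpha=0$. If $i$ is continuous, all its letters are continuous, so it is $[t]j$ or $kk'$. If $i$ is discrete, it has exactly one discrete letter $k\sim i$, at age zero, so it is $jk$ or $k[t]j$. These are the words in Definition \ref{mech}. Applying $\Theta_n^{\rm d}$ now gives
$$\alpha\cdot(M_n^1\Theta_n)^\circ\to\alpha\cdot(\Gamma_iS_r)^\circ+r_i\eta.$$
Together with (\ref{big}) and (\ref{negl}), this proves the claimed convergence of $\alpha\cdot\wt M_n$, and $N_{i,r}\alpha\le1$.

\emph{Step 5: the measure $L_i$.} By (\ref{hyp}), $K_n\Theta_n\alpha\le1/(n-1)$. By (\ref{poi}), every limit of the images of $K_n^\circ$ under $\omega_n$ is therefore carried by $\bM_0$. The measures $K_n\Theta_n^{\rm c}$ are tight, since further thinning only increases the $A_k$. Their limit $L_i$ is thus carried by the lives $[t]$ and, if $i$ is discrete, $k[t]$ with $k\sim i$. In the discrete case, Step 3 excludes the lives $[t]$. Applying $\Theta_n^{\rm d}$ gives $\wt K_n\to L_iS_r$.

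\emph{Step 6: the coefficient $b_i$.} Define $b_i$ by the equation $\psi_i(r)=|L_i|(1-\varepsilon_ir_i)$. It remains to show that $b_i\ge\Pi_i(y_i=0)$ if $i$ is discrete. In that case
$$M_n^1(u_i(n)-h_n)=-(1-u_i(n))\,\Gamma^{(n)}(\mbox{at least two letters})\to-(1-r_i)|\Gamma_i|.$$
By (\ref{hb}), the ratios $(u_i(n)-h_n)/\Theta_n\alpha$ are bounded below. So (\ref{poi}) and Fatou's lemma for weakly convergent measures give
$$\liminf_nM_n^+(u_i(n)-h_n)\ge\int(r_i-h_r)\,d\Pi_i.$$
Adding these, and using (\ref{negl}) and the last identity in (\ref{hyp}), we obtain
$$(1-r_i)|L_i|\ge\int(r_i-h_r)\,d\Pi_i-(1-r_i)|\Gamma_i|=\psi_i(r)-r_ib_i+r_i\Pi_i(y_i=0).$$
The left-hand side equals $\psi_i(r)$, so this is the required inequality.
\end{proof}

\subsection{Proof of Theorem \ref{main}: the remaining implications}

${\rm(i)}\Rightarrow{\rm(iii)}$: Write $i\sim j$ if $Q^i=Q^j$. Let $u(n)$ be the vector of retention probabilities from level $n$ to level $1$. It decreases in $n$, and by Lemma \ref{uniq} both $u(n)$ and $Q_n$ are constant on classes. If $\lim_nu_j(n)>0$, call $j$ discrete and let $r_j$ be the limit. Otherwise call $j$ continuous and let $r_j=1$.

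Fix a representative $i$ of a class and put
$$K_n=\frac{c_n}{n}\,Q_n^i,\qquad M_n=c_n\Big(1-\frac1n\Big)(Q_n^i)^\circ,$$
with $c_n>0$ chosen so that $|K_n|+\wt M_n\alpha_i=1$. Then (\ref{R}) becomes
\begin{equation}\label{pre}
c_nu_i(n)\,Q^if=\wt K_nf+\wt M_nC_Qf.
\end{equation}
Taking $f=1$ and using $|K_n|+|M_n|=c_n$ gives (\ref{hyp}).

For tightness, let $\chi$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. For $c>0$, put $f=\chi(A_k-c)\in\cD$ and $\overline f=Q^if$. On $\bV$ we have
$$C_Q(f-\overline f)\ge\one_{\{A_k>c+1\}}-\overline f\alpha_i.$$
Where $\alpha_i=1$, this follows from $A_k(ww')\ge A_k(wj)$. At $[t]k'$ with $t<1$ and $k'\sim i$, the left-hand side is non-negative, because prefixing $[t]$ increases $f$. At $\emptyset$ both sides vanish. Applying (\ref{pre}) to $f-\overline f$ now gives
$$(\wt K_n+\wt M_n)(A_k>c+1)\le\overline f\le Q^i(A_k>c),$$
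which tends to zero as $c\to\infty$.

So Proposition \ref{comp} applies to each class. It yields a mechanism for which $r$ solves (\ref{bal}) with $\lambda=1$, and
\begin{equation}\label{norm}
|L_i|+N_{i,r}\alpha_i+r_id_i=1.
\end{equation}
Let $f\in\cD$ with $Q^if=0$, and let $n\to\infty$ in (\ref{pre}), using the continuous extension of $C_Qf/\alpha_i$. We find that $Q$ satisfies (\ref{E}) with the triplets (\ref{triplets}) for $\lambda=1$.

Suppose that $J$ is a trap. Let $f=e^{-A_1}$, so that $f([t]w)=e^{-t}f(w)$. Let $J'$ be the set of $i\in J$ that maximise the positive number $Q^if$. For $i\in J'$, apply (\ref{E}) to $f-Q^if$. The speed contributes $-r_id_iQ^if$, and a schedule $[t]j$ contributes $e^{-t}Q^jf-Q^if$. None of these is positive. Hence $d_i=0$, and on $\{\alpha_i>0\}$ the measure $N_{i,r}$ is carried by the one-letter words $j\in J'$ with $j\not\sim i$. By (\ref{norm}) it has mass one there, and (\ref{E}) says that
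$$Q^i=\sum_{j\in J',\ j\not\sim i}N_{i,r}(\{j\})\,Q^j,\qquad i\in J'.$$
So each element of the finite set $\{Q^i\colon i\in J'\}$ is a convex combination of the other elements. This is impossible, as the convex hull has an extreme point. Thus there is no trap, and Lemma \ref{write} gives $Q=Q(1,r)$.

\medskip
${\rm(i)}\Rightarrow{\rm(ii)}$: Take $Q^{(n)}=Q_n$ and $p_n=1-1/n$.

\medskip
${\rm(ii)}\Rightarrow{\rm(i)}$: For an integer $m\ge1$ and large $n$, let $Q_{n,m}$ be the reduction of $Q^{(n)}$ with black probability $m(1-p_n)$. By transitivity, $Q_{n,l}$ is the $(1-l/m)$-reduction of $Q_{n,m}$ for $l<m$. With $l=1$, (\ref{R}) gives $Q^i_{n,m}\Theta_u\le mQ^i_{n,1}$, and hence
$$Q^i_{n,m}(A_k>c)\le m\,Q^i_{n,1}(A_k>c).$$
So $(Q_{n,m})_n$ is tight for each $m$. Along a diagonal subsequence, $Q_{n,m}\to Q_m$ for all $m$, and the retention probabilities from $m$ to $l$ converge in $[l/m,1]$. Equation (\ref{R}) passes to the limit for bounded continuous $f$. By Lemma \ref{red}, $Q_l$ is the $(1-l/m)$-reduction of $Q_m$. Defining the non-integer levels by reduction gives (i).

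Together with Section \ref{suff}, this proves Theorem \ref{main}.\hfill$\square$

\subsection{Splitting trees: proof of Corollary \ref{split}}

Given $\psi$ as in (\ref{LK}), take one continuous type, with $b_1=b$, $d_1=a$, $\Gamma_1=a\delta_{11}$ and $L_1=\delta_{[0]}$. Let $\Pi_1$ be the image of $\pi$ under the map that sends $x$ to the profile $\int_0^x\delta_{(t,t,1)}\,dt$. Then $\psi_1=\psi$, there is no trap, and (\ref{bal}) reads $\psi(r)=\lambda$.

The writing procedure appends time at speed $ar$ and single letters at rate $ar^2$. It also appends pieces of length $t$ at rate $\int_{(t,\infty)}re^{-r(x-t)}\pi(dx)\,dt$, and the letters in such a piece form a Poisson process of rate $r$. It stops at rate $\lambda$. So the life is that of a splitting tree with birth rate $r$ and lifetime $\sigma(V)$, where $V\sim{\rm Exp}(\lambda)$ and the independent subordinator $\sigma$ has exponent
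$$ar\theta+r\int\Big(\frac{1-e^{-rx}}r-\frac{e^{-\theta x}-e^{-rx}}{r-\theta}\Big)\pi(dx)=r\,\frac{\lambda-\psi(\theta)}{r-\theta}-\lambda.$$
This gives (\ref{WH}), and Theorem \ref{main} gives consistency and uniqueness.

Conversely, suppose that the splitting tree satisfies (i), and take a mechanism as in (iii). With $\varrho(\mu)=r(\mu)/r(1)$, equation (\ref{R}) for $f=1$ gives
$$1-\varrho(\mu)=(1-\mu)\,\bE\big(e^{-\varrho(\mu)\zeta}\big)$$
for $\mu<1$. By Lemma \ref{uniq} this holds for all $\mu>0$. So $\varrho$ is unbounded, and the type is continuous. Since lives are finite, $L_1\ne0$ and almost all profiles have finite mass. Hence $\psi(\theta)=\psi_1(r(1)\theta)/|L_1|$ has the form (\ref{LK}), and $\psi(\varrho(\mu))=\mu$. Thus $\bE(e^{-\theta\zeta})=(1-\theta)/(1-\psi(\theta))$ on the range of $\varrho$, and everywhere by analyticity.\hfill$\square$

\section{Growth of ${\rm SevI}(F_\lambda,G_\lambda)$-forests: lifetimes and immigration}\label{sec4}

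\subsection{Reduction formulas and uniqueness}

Let $u$ be the probability that a ${\rm Sev}(F)$-tree has a black leaf. A reduced individual consists of a geometric number of individuals with exactly one retained child, followed by a black leaf or by an individual with at least two retained children. A reduced waiting time lasts until the first group with a retained immigrant. Summing the two geometric series gives
\begin{align}
\wt F(s,\theta)&=s+\frac{F(1-u+us,\theta)-F(1-u,\theta)-us+\pb F(0,\theta)}{u\,(1-\partial_sF(1-u,\theta))},\label{Fr}\\
1-\wt G(s,\theta)&=\frac{1-G(1-u+us,\theta)}{1-G(1-u,\theta)}.\label{Gr}
\end{align}
We allow $\zeta$ and $\tau$ to take the value zero. If either is almost surely positive at one level, it is so at all levels, because reduction adds up times and a sum has a single term with positive probability.

In a consistent family, $F_1$ determines all retention probabilities, as in Lemma \ref{uniq} with the number of leaves in place of $\#T$. Fix $\theta$. By (\ref{Fr}) and analytic continuation in $s$, $\wt F$ determines both $1-\partial_sF(\cdot,\theta)$ and $F(0,\theta)$ up to a common factor. The condition $\partial_sF(0,\theta)=0$ fixes this factor. Likewise, (\ref{Gr}) and $G(0,\theta)=0$ determine $G$ from $\wt G$. So the families in Theorem \ref{sev} are unique.

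\subsection{Proof of Theorem \ref{sev}: lifetimes}

${\rm(ii)}\Rightarrow{\rm(i)}$: The function $\Psi(\cdot,0)$ is convex and continuous, with values $0$ at $0$ and $1$ at $1$. So $\Psi(r,0)=\lambda$ has a unique positive solution $r$. We can rewrite (\ref{Flam}) as
\begin{equation}\label{frac}
F_\lambda(s,\theta)=\frac{D(s,\theta)}{D(1,0)+E(\theta)},
\end{equation}
where
\begin{align*}
D(s,\theta)&=\lambda\widehat L(\theta)+ar^2s^2+\int e^{-\theta t-rx}(e^{srx}-1-srx)\,\Pi(dx,dt),\\
E(\theta)&=r\phi(\theta)+\int rxe^{-rx}(1-e^{-\theta t})\,\Pi(dx,dt).
\end{align*}
Here $D/D(1,0)$ is the transform of a pair $(\nu,\zeta')$ with $\bP(\nu=0)>0=\bP(\nu=1)$, and $E$ is the Laplace exponent of a subordinator $\sigma$. So $F_\lambda$ is the transform of $(\nu,\zeta'+\sigma(V))$, with $V\sim{\rm Exp}(D(1,0))$, $\sigma$ and $(\nu,\zeta')$ independent.

Substituting (\ref{Flam}) into (\ref{Fr}) with $\pb=\mu/\lambda$ gives the same expression with $(\mu,ur)$ in place of $(\lambda,r)$. The identity $\wt F(1,0)=1$ then forces $\Psi(ur,0)=\mu$. Hence $\wt F=F_\mu$ and $u=r(\mu)/r(\lambda)$.

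\medskip
${\rm(i)}\Rightarrow{\rm(ii)}$: We use Proposition \ref{comp} with $I=\{1\}$ and with $u(n)$ the retention probability from level $n$ to level $1$. This decreases in $n$, and the type is declared discrete if the limit is positive. Let $(\nu,\zeta)$ have transform $F_n$, write $1^\nu$ for $\nu$ consecutive letters, and put
$$K_n=\frac{c_n}n\,\bP([\zeta]\in\cdot\,,\ \nu=0),\qquad M_n=c_n\,\bP([\zeta]1^\nu\in\cdot\,,\ \nu\ge2)+(n-1)|K_n|\delta_\emptyset.$$
Then $|K_n|+|M_n|=c_n$ and $c_nu(n)=|K_n|+M_nh_n$. So (\ref{hyp}) holds for a suitable $c_n$. All words involved have the form $[t]1^k$, and (\ref{Fr}) reads
\begin{equation}\label{Fn}
F(s,\theta)=\frac{K_n(e^{-\theta t})+\wt M_n(s^ke^{-\theta t};k\ge2)}{|K_n|+\wt M_n(k\ge2)+\wt M_n(1-e^{-\theta t};k=1)}.
\end{equation}
The denominator is at least $1-e^{-\theta}$, and it is at most $1$ if $\theta\le1$. For such $\theta$ we get
$$(K_n+\wt M_n)(1-e^{-\theta t})\le1-F(1,\theta),$$
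which gives tightness.

Apply Proposition \ref{comp} and pass to the limit in (\ref{Fn}), for $s<1$ and $\theta>0$. Since $F(0,\theta)>0$, the limit $L_1S_r$ of $K_n$ is non-zero. It is carried by lives without letters, so the type is continuous and $r=1$. Letting $s\uparrow1$ and $\theta\downarrow0$ shows that $N_{1,1}$ does not charge infinite schedules. Its non-empty schedules have the form $[t]1^k$, so $\Pi_1$-almost every profile has a finite mass $x$ at a single age $t$.

Divide all data by $|L_1|$. Let $\Pi$ be the image of $\Pi_1$ under $(x,t)$, and put $L=L_1$, $a=a_1$, $b=b_1$ and $\phi(\theta)=d_1\theta+\Gamma_1(1-e^{-\theta t})$. The limit of (\ref{Fn}) is then (\ref{frac}) with $\lambda=r=1$, and $\Psi(1,0)=\psi_1(1)=1$. The integrability condition on $\Pi$ holds because $P_1^\omega\alpha_1$ is comparable to $(1\wedge x)(1\wedge(x+t))$.

\subsection{Proof of Theorem \ref{sev}: immigration}

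Given $\Phi$, the function
$$\Phi(r,\theta)-\Phi(r(1-s),\theta)=d'rs+\int e^{-\theta t-rx}(e^{srx}-1)\,\Lambda(dx,dt)$$
is the transform of a measure of mass $\Phi(r,0)>0$ on $\{1,2,\ldots\}\times[0,\infty)$. Also, $\Phi(r,\cdot)-\Phi(r,0)$ is the Laplace exponent of a subordinator. As for (\ref{frac}), it follows that $G_\lambda$ is the transform of a pair $(Y,\tau)$. Since $u=r(\mu)/r(\lambda)$, formula (\ref{Gr}) takes $G_\lambda$ to $G_\mu$.

Conversely, let $(F_\lambda,G_\lambda)_{\lambda>0}$ be consistent. We use Proposition \ref{comp} with two inequivalent types. The type $i=0$ is discrete, with $u_0(n)=r_0=1$, and stands for the future of the immigration process. The type $1$ is continuous, with $u_1(n)=1/r(n)\to0$. Let $K_n=0$, and let $M_n$ be a multiple of the distribution of $[\tau]01^Y$ at level $n$. Since $h_n=1$ on these words, (\ref{hyp}) holds for a suitable multiple. With $k$ the number of letters $1$, formula (\ref{Gr}) reads
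$$G(s,\theta)=\frac{\wt M_n(s^ke^{-\theta t};k\ge1)}{\wt M_n(k\ge1)+\wt M_n(1-e^{-\theta t};k=0)}.$$
Tightness, the passage to the limit and the absence of infinite schedules follow as for (\ref{Fn}).

The limiting schedules have the form $[t]01^k$. So $\Gamma_0=d'\delta_{01}$ for some $d'\ge0$, and $\Pi_0$-almost every profile is an atom of type $0$ followed by a finite mass $x\ge0$ of type $1$, all at one age $t$. Let $\Lambda$ be the image of $\Pi_0$ under $(x,t)$, and put $d=d_0$. The integrability condition holds because $P_r^\omega\alpha_0=1-e^{-x}+e^{-x}(1\wedge t)$ is comparable to $1\wedge(x+t)$. The numerator above converges to $\Phi(1,\theta)-\Phi(1-s,\theta)$ and the denominator to $\Phi(1,\theta)$. Finally, $\Phi(1,0)>0$ because $G$ is not identically zero. This gives (\ref{Glam}) and completes the proof.\hfill$\square$

\end{document}
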